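\documentclass{amsart}
\usepackage{amssymb,amsmath,stmaryrd,mathrsfs}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\f}{_{\mathbf{f}}}
\newcommand{\fib}{\twoheadrightarrow}
\newcommand{\Util}{\widetilde{U}}
\newcommand{\Vtil}{\widetilde{V}}
\newcommand{\el}{\mathsf{El}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\isequiv}{\mathsf{isEquiv}}
\newcommand{\Equiv}{\mathsf{Equiv}}
\newcommand{\sSet}{\mathrm{sSet}}

\begin{document}

\title{A short proof of univalence for inverse diagrams}
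\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shulman's theorem that models of univalent type theory are closed under inverse diagrams and, more generally, under oplax limits over inverse categories.
The homotopical part reduces to one lemma: a Reedy fibration is an h-proposition exactly when its relative matching maps are.
Function extensionality, the levelwise description of equivalences, and univalence all follow from it.
We compute neither the identity types of the new model nor its predicate of being an equivalence.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:intro}

Voevodsky's univalence axiom says that the paths in a universe of types are the equivalences between those types.
It holds in simplicial sets \citep{klssets}, and \citet{shulman} showed how to pass from one model to many others.
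His construction takes the Reedy fibrant diagrams on an \emph{inverse category} $I$, meaning one in which every chain of nonidentity arrows terminates.
The value at $x\in I$ may even lie in a model $\sC_x$ that varies with $x$.
The diagrams then form an \emph{oplax limit}, of which gluing along a functor is a special case.

Write $\sE$ for the resulting category.
Under admissibility hypotheses, recalled below, Shulman's theorem makes four assertions.
\begin{enumerate}[label=(\alph*)]
\item $\sE$ models dependent sums, dependent products and identity types (Theorem~\ref{thm:ttfc}).
\item Its equivalences are the levelwise ones, and it inherits function extensionality (Corollaries~\ref{cor:equiv} and~\ref{cor:funext}).
\item Universes $U_x$ in the categories $\sC_x$ induce a universe $V$ in $\sE$ (Theorem~\ref{thm:universe}).
\item In the presence of function extensionality, $V$ is univalent if every $U_x$ is (Theorem~\ref{thm:univalence}).
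\end{enumerate}
We prove all four, for arbitrary admissible oplax limits.

The idea is visible for the arrow category.
There a small type is a pair $A=(A_0,A_1)$, with $A_0:U$ and $A_1:A_0\to U$.
Univalence amounts to saying that the type of equivalences $f:B\to A$, with $A$ fixed and $B$ varying, is an h-proposition.
This can be tested one level at a time.
At the upper level we meet triples $(B_1,f_1,k)$, where $k$ belongs to the upper level of $\isequiv(f)$.
That type is complicated, but we need only two facts about it.
It is an h-proposition, because $\isequiv(f)$ is one.
And it implies that $f_1$ is a fiberwise equivalence, because evaluation at each level preserves equivalences.
So the triples form a subtype of the type of fiberwise equivalences into $A_1$, which is contractible.

The original proof \citep[\S\S8--12]{shulman} has three steps that we can omit.
It builds explicit path objects for diagrams, rectifies levelwise homotopy inverses of a fibration to obtain a compatible one, and unfolds $\isequiv$ in the diagram model.
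These steps are carried out for the arrow category and then adapted to the general case.
Without them, it is short to treat the general case directly.
The constructions of dependent products, factorizations and $V$ below are Shulman's, but we prove everything we use about them.

The closest precedent for our argument is a sketch by \citet[appendix, ``Univalence as an axiom'']{chs}, for the scone of a model of cubical type theory.
The strategy of detecting homotopy levels componentwise, and deducing univalence from propositionality, appears there; \citet[\S6]{bocquet} argues similarly for another scone.
Both first reduce to the identity equivalence at the lower level.
We avoid that reduction, so our argument at $x$ does not use univalence at any earlier object.
We also prove the detection lemma for every inverse category, by extending a section rather than by lifting homotopies.
Among other treatments, \citet{uemura} generalizes gluing and its univalent universe to fibred categories.
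\citet{klinverse} construct the type formers for inverse diagrams in categories with attributes, and \citet{kli} prove that a pointed form of univalence passes to gluings and finite inverse diagrams.

We do not revisit the application to homotopy canonicity in \citet[\S13]{shulman}, or the split structures it requires.

\subsection*{Organization}
In \S\ref{sec:ttfc} and \S\ref{sec:hott} we fix definitions and list the textbook facts we use.
We construct the model in \S\ref{sec:oplax} and prove the lemma on h-propositions in \S\ref{sec:props}.
The universe is built in \S\ref{sec:universes} and shown to be univalent in \S\ref{sec:univalence}, which completes the proof.
Finally, \S\ref{sec:nested} treats nested universes and the models in simplicial sets.
Embeddings of universes always lift.
To make the lifted embedding commute strictly with the type formers we need a compatibility hypothesis, and we show by example that it cannot simply be dropped.

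\section{Type-theoretic fibration categories}
\label{sec:ttfc}

The definitions in this section follow \citet{shulman}.
We assume the axiom of choice in the metatheory.

\begin{defn}\label{def:ttfc}
Let $\sC$ be a category with a terminal object and a class of maps called \textbf{fibrations}, written $\fib$.
An \textbf{acyclic cofibration} is a map with the left lifting property against them.
We call $\sC$ a \textbf{type-theoretic fibration category} if the following hold.
\begin{enumerate}[label=(\arabic*)]
\item Isomorphisms, maps to $1$, and composites of fibrations are fibrations.\label{ax:comp}
\item A fibration has a pullback along any map, and this is a fibration.\label{ax:pb}
\item For fibrations $B\fib A$ and $g:A\fib C$ there are a fibration $\Pi_gB\fib C$ and a map $\ev:\Pi_gB\times_CA\to B$ over $A$ with the following property. For any $X\to C$, composition with $\ev$ is a bijection from maps $X\to\Pi_gB$ over $C$ to maps $X\times_CA\to B$ over $A$.\label{ax:pi}
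\item Any map is an acyclic cofibration followed by a fibration.\label{ax:fact}
\item An acyclic cofibration between fibrations over $C$ remains one after pullback along any $Z\to C$.\label{ax:stable}
\end{enumerate}
A \textbf{strong fibration functor} is one that preserves the terminal object, fibrations, their pullbacks, and acyclic cofibrations.
\end{defn}

We write $(\sC/W)\f$ for the category of fibrations over $W$, which inherits this structure.
A \textbf{path object} for $B\fib A$ is a factorization $B\to P_AB\fib B\times_AB$ of the diagonal as in~\ref{ax:fact}, and we call its second map a \textbf{path fibration}.
Maps into $P_AB$ are \textbf{homotopies} over $A$.
An \textbf{equivalence} over $A$ is a map in $(\sC/A)\f$ that is invertible up to such homotopies; when no base is mentioned, it is $1$.
By lifting, any two path objects are equivalent over $B\times_AB$.
An acyclic cofibration $i:A\to B$ is an equivalence: lifting against $A\fib1$ gives a retraction $r$, and lifting against $P_1B\fib B\times B$ gives a homotopy from $ir$ to the identity.

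\begin{defn}\label{def:universe}
A pullback-stable class $\cS$ of fibrations is \textbf{closed} if:
\begin{enumerate}[label=(\roman*)]
\item it contains the identities and is closed under composition;
\item $\Pi_gB\fib C$ is in $\cS$ whenever $B\fib A$ and $g:A\fib C$ are;
\item if $A\fib C$ and $B\fib C$ are in $\cS$, then any map $A\to B$ over $C$ is an acyclic cofibration followed by a member of $\cS$.
\end{enumerate}
Given a fibration $p:\Util\fib U$, a \textbf{name} for a fibration $f$ is a pullback square from $f$ to $p$, denoted by its map into $U$.
We call $f$ \textbf{small} if it has a name, and $p$ a \textbf{universe} if the small fibrations form a closed class.
\end{defn}

\section{Homotopy type theory}
\label{sec:hott}

By the coherence theorem of \citet{lw}, a type-theoretic fibration category interprets intensional type theory.
Dependent types are fibrations and terms are sections.
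Dependent sums, dependent products and identity types are given by composition, $\Pi$ and path fibrations.
We use this internal language freely.

A fibration is an \textbf{h-proposition} if its path fibration has a section.
It is \textbf{contractible} if in addition it has a section itself.
The type $\isequiv(f)$ consists of a left and a right homotopy inverse for $f$, and it has a section just when $f$ is an equivalence over its context.
We put $\Equiv(X,Y)=\sum_{f:X\to Y}\isequiv(f)$.

We use \textbf{function extensionality} in the form that dependent products of h-propositions are h-propositions.
Since contractible means inhabited and propositional, this is equivalent to the same statement for contractible types, and hence to the usual axiom \citep[Theorem~4.9.5]{hottbook}.

We need the following elementary facts of type theory.
Unattributed numbers refer to \citet{hottbook}.
\begin{enumerate}[label=(H\arabic*)]
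\item The identity types of an h-proposition are contractible (3.11.10).\label{h:id}
\item If $X$ is an h-proposition and $x:X$, then $Y(x)\simeq\sum_XY$ (3.11.3, 3.11.9).\label{h:base}
\item If each $Y(x)$ is an h-proposition, then two elements of $\sum_XY$ are joined by a path as soon as their first components are (3.5.1).\label{h:sub}
\item Equivalences satisfy 2-out-of-3 (4.7.1), and a fibration is an equivalence if and only if it is contractible (\S4.4, 4.8.1).\label{h:equiv}
\item Under function extensionality, $\isequiv(f)$ is an h-proposition (4.3.2).\label{h:isequiv}
\item Let $\varphi:X\to X'$ and $\psi_x:Y(x)\to Y'(\varphi x)$. If $\varphi$ and the induced map $\sum_XY\to\sum_{X'}Y'$ are equivalences, then so is each $\psi_x$ \citep[Theorem~11.1.6]{rijke}.\label{h:total}
\end{enumerate}

Write $\el(A)$ for the fiber of $p:\Util\fib U$ at $A:U$.
Then $p$ is \textbf{univalent} if the canonical map from paths between $B$ and $A$ to $\Equiv(\el B,\el A)$ is always an equivalence.
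Summing over $B$ (4.7.7, 3.11.8), this says that
\begin{equation}\label{eq:ua}
(A:U)\;\vdash\;\sum_{B:U}\Equiv(\el B,\el A)
\end{equation}
is contractible.
The identity equivalence inhabits this type, so it is enough that it be an h-proposition.

\begin{lem}\label{lem:functor}
A strong fibration functor $F$ preserves h-propositions, and takes equivalences over $C$ to equivalences over $FC$.
\end{lem}
\begin{proof}
It takes a path object for $B\fib C$ to one for $FB\fib FC$.
Hence it preserves sections of path fibrations, and homotopies over a base.
\end{proof}

\section{Inverse diagrams and oplax limits}
\label{sec:oplax}

For objects of a small category $I$, write $y\prec x$ if there is a nonidentity arrow $x\to y$.
We call $I$ \textbf{inverse} if $\prec$ is well-founded.
In that case the nonidentity arrows out of $x$ span a full subcategory $x\sslash I$ of $x/I$, which is again inverse.

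Fix an inverse category $I$ and a diagram, indexed by $I^{\mathrm{op}}$, of type-theoretic fibration categories $\sC_x$ and strong fibration functors $\alpha^*$.
An object $A$ of its \textbf{oplax limit} consists of objects $A_x\in\sC_x$ and maps $A_\alpha:A_x\to\alpha^*A_y$ for $\alpha:x\to y$, with $A_1=1$ and $A_{\beta\alpha}=\alpha^*(A_\beta)A_\alpha$.
Morphisms are families of maps commuting with these.
For a constant diagram, the oplax limit is the functor category $\sC^I$.

The \textbf{matching object} $M_xA$ is the limit, if it exists, of the diagram
\[ A^x:x\sslash I\to\sC_x,\qquad(\alpha:x\to y)\mapsto\alpha^*A_y. \]
We call $A$ \textbf{Reedy fibrant} if each $M_xA$ exists and each $A_x\to M_xA$ is a fibration.
Let $\sE$ be the full subcategory of these objects.
For $f:B\to A$ in $\sE$, we call the relative matching map
\[ L_xf:B_x\longrightarrow M_xB\times_{M_xA}A_x \]
the \textbf{layer} of $f$ at $x$.
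A \textbf{Reedy fibration} is a map in $\sE$ whose layers are fibrations.

\begin{defn}
A type-theoretic fibration category has \textbf{Reedy $J$-limits} if Reedy fibrant $J$-diagrams have limits, and on such diagrams $\lim$ takes Reedy fibrations to fibrations and levelwise acyclic cofibrations to acyclic cofibrations.
Our diagram is \textbf{admissible} if each $\sC_x$ has Reedy $(x\sslash I)$-limits and the functors $\alpha^*$ out of $\sC_x$ preserve them.
\end{defn}

Shulman also requires these limits to preserve equivalences, which we will not need.
From now on the diagram is assumed admissible.

The phrase \emph{below $x$} refers to the full subcategory $\{y\mid y\prec x\}$.
The restricted diagram is admissible, so our results apply to it too.
The object $M_xA$ depends only on $A$ below $x$.
Its universal property gives two rules for well-founded recursion.
\begin{itemize}
\item To extend a Reedy fibration $B\fib A$ from below $x$ to $x$, with $A$ given, is to choose a fibration over $M_xB\times_{M_xA}A_x$.
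\item To extend a lift of $X\to A$ through $f:B\to A$ from below $x$ to $x$ is to lift the induced map $X_x\to M_xB\times_{M_xA}A_x$ through $L_xf$.
\end{itemize}

\begin{lem}\label{lem:layers}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $M_x$ is defined on all objects that are Reedy fibrant below $x$. On these it takes Reedy fibrations to fibrations, and levelwise acyclic cofibrations to acyclic cofibrations.\label{l:match}
\item If $f$ is a Reedy fibration, then $f_x$ is $L_xf$ followed by a pullback of $M_xf$, and so is a fibration.\label{l:level}
\item If $f$ and $g$ are composable Reedy fibrations, then $L_x(gf)$ is $L_xf$ followed by a pullback of $L_xg$.\label{l:comp}
\item Pullbacks of a Reedy fibration $f$ exist in $\sE$, are levelwise, and are preserved by $M_x$. Their layers are pullbacks of those of $f$.\label{l:pb}
\end{enumerate}
\end{lem}
\begin{proof}
For~\ref{l:match}, we show by induction on $x$ that $A^x$ is Reedy fibrant.
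Given $\alpha:x\to y$, we have $\alpha\sslash(x\sslash I)\cong y\sslash I$, and $\alpha^*$ preserves the limit of $A^y$.
So the matching map of $A^x$ at $\alpha$ is the fibration $\alpha^*(A_y\fib M_yA)$.
Likewise, the layer of $f^x$ at $\alpha$ is $\alpha^*L_yf$.
Now apply admissibility.
Statements~\ref{l:level} and~\ref{l:comp} follow by pasting pullbacks.

For~\ref{l:pb}, given $f:B\fib A$ and $X\to A$, put $Y_x=X_x\times_{A_x}B_x$.
The functors $\alpha^*$ preserve these pullbacks, so $Y$ is a pullback in the oplax limit.
The object $M_xX\times_{M_xA}M_xB$ exists by~\ref{l:match}, and it is $M_xY$ because limits commute.
Therefore $Y_x\to M_xY\times_{M_xX}X_x$ is the pullback of $L_xf$ along $X_x\to A_x$.
Following it by a pullback of $X_x\fib M_xX$ shows that $Y$ is Reedy fibrant.
\end{proof}

\begin{thm}\label{thm:ttfc}
With the Reedy fibrations, $\sE$ is a type-theoretic fibration category.
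Its acyclic cofibrations are the levelwise ones, and $(-)_x$ and $M_x$ are strong fibration functors $\sE\to\sC_x$.
\end{thm}
\begin{proof}
The terminal object is levelwise, and Lemma~\ref{lem:layers} gives axioms~\ref{ax:comp} and~\ref{ax:pb}.
A levelwise acyclic cofibration $i$ lifts against a Reedy fibration $f$, by recursively lifting $i_x$ against $L_xf$.
Any $A\to B$ factors as a levelwise acyclic cofibration $A\to D$ followed by a Reedy fibration, by recursively factoring
\begin{equation}\label{eq:fact}
A_x\longrightarrow M_xD\times_{M_xB}B_x.
\end{equation}
An acyclic cofibration is a retract of its first factor, and so is a levelwise one.
This proves~\ref{ax:fact}, and~\ref{ax:stable} now holds because it holds levelwise.

For~\ref{ax:pi}, let $f:B\fib A$ and $g:A\fib C$ be Reedy fibrations.
Suppose that $D\fib C$ and $\ev:D\times_CA\to B$ have been defined below $x$.
Put $T=M_xD\times_{M_xC}C_x$, and let $g':T'\fib T$ be the pullback of $g_x$.
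Writing $\bar a$ for the image in $M_xA$ of $a:A_x$, define
\[ e:T'\to M_xB\times_{M_xA}A_x,\qquad(d,a)\mapsto\big(M_x(\ev)(d,\bar a),\,a\big). \]
Let the layer $D_x\fib T$ be
\begin{equation}\label{eq:pi}
\Pi_{g'}\,e^*(L_xf),
\end{equation}
and let $\ev_x$ be its evaluation map followed by the projection $e^*B_x\to B_x$.

Now let $k:X\times_CA\to B$ be a map over $A$.
Suppose that $h:X\to D$ over $C$ is defined below $x$ and satisfies $\ev\circ(h\times1)=k$ there.
Extensions of $h$ to $x$ are lifts of $X_x\to T$ through~\eqref{eq:pi}.
Composition with $\ev_x$ identifies them with lifts through $L_xf$ of
\[ X_x\times_{C_x}A_x\longrightarrow T'\xrightarrow{\;e\;}M_xB\times_{M_xA}A_x. \]
This composite is the map induced by $M_xk$, so $k_x$ is such a lift.
Hence exactly one extension satisfies $\ev_x\circ(h_x\times1)=k_x$.
By recursion $k$ has a unique transpose, so $D=\Pi_gB$.

The last assertion now follows from Lemma~\ref{lem:layers}.
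\end{proof}

We end by checking admissibility in the two standard situations.
Suppose first that $\sC$ consists of the fibrant objects of a model category in which limits preserve cofibrations, such as $\sSet$.
Then it has all Reedy limits, since $\lim$ is right Quillen for the Reedy model structure \citep[\S5.1]{hovey}.
The second situation is that every $x\sslash I$ is finite.

\begin{lem}\label{lem:finite}
If $J$ is a finite inverse category, then Reedy $J$-limits exist in every type-theoretic fibration category and are preserved by strong fibration functors.
The limit of a Reedy fibration is a finite composite of pullbacks of its layers.
\end{lem}
\begin{proof}
We induct on the length of the longest $\prec$-chain, and then on the number of objects; the empty case is trivial.
Let $x$ be maximal, and let $N$ denote the limit over the other objects.
The inductive hypothesis applies to $N$ and to $M=M_x$, and $\lim A=NA\times_{MA}A_x$ is a pullback of a fibration.
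For $u:A\to B$, the map $\lim u$ is the composite
\[ NA\times_{MA}A_x\longrightarrow NA\times_{MB}B_x\longrightarrow NB\times_{MB}B_x \]
of a pullback of $L_xu$ and a pullback of $Nu$.
This settles the case of a Reedy fibration.

Let $u$ be a levelwise acyclic cofibration.
By~\ref{ax:pi} and adjunction, pullback along a fibration preserves acyclic cofibrations.
So the second map above is one, and so is $v:MA\times_{MB}B_x\to B_x$.
Then $v$ has a retraction, which makes $L_xu$ a retract of $u_x=v\circ L_xu$.
By~\ref{ax:stable}, the first map is an acyclic cofibration too.
\end{proof}

\section{Homotopy theory in oplax limits}
\label{sec:props}

The next lemma is the only place where we need a path object of $\sE$ to prove a homotopical statement, and any path object will do.

\begin{lem}\label{lem:key}
For a Reedy fibration $f:B\fib A$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
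\item $f$ is an h-proposition in $\sE$.\label{k:global}
\item Every $f_x$ is an h-proposition.\label{k:level}
\item Every $L_xf$ is an h-proposition.\label{k:layer}
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:layers}\ref{l:level}, a fiber of $f_x$ is a sum of fibers of $L_xf$, indexed by a fiber of $M_xf$.
So~\ref{h:base} and~\ref{h:sub} give the following, for any Reedy fibration.
\begin{itemize}
\item[($*$)] Suppose $M_xf$ is an h-proposition. Then $f_x$ is an h-proposition if and only if $L_xf$ is, and if $f_x$ is contractible then so is $L_xf$.
\end{itemize}
If~\ref{k:global} holds, then $f_x$ and $M_xf$ are h-propositions by Lemma~\ref{lem:functor}.
This gives~\ref{k:level}, and~\ref{k:layer} follows by~($*$).

Conversely, assume~\ref{k:level} or~\ref{k:layer}, and let $\pi:P_AB\fib B\times_AB$ be a path fibration.
Then $\pi_x$ and $M_x\pi$ are path fibrations for $f_x$ and $M_xf$.
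We construct a section $s$ of $\pi$ by recursion.
If $s$ is defined below $x$, then $M_xs$ is a section of $M_x\pi$, so $M_xf$ is an h-proposition.
Hence so is $f_x$, by assumption or by~($*$).
By~\ref{h:id}, both $M_x\pi$ and $\pi_x$ are contractible.
Applying~($*$) to $\pi$, we find that $L_x\pi$ is contractible.
In particular it has a section, so $s$ extends to $x$.
\end{proof}

\begin{cor}\label{cor:equiv}
A map in $\sE$ is an equivalence if and only if it is one levelwise.
\end{cor}
\begin{proof}
One direction is Lemma~\ref{lem:functor}.
For the other, by factorization and~\ref{h:equiv}, it suffices to show that a Reedy fibration $f$ is contractible if every $f_x$ is.
It is an h-proposition by Lemma~\ref{lem:key}, and hence so is each $M_xf$.
By~($*$) every layer of $f$ has a section, so $f$ has one by recursion.
\end{proof}

\begin{cor}\label{cor:funext}
If every $\sC_x$ satisfies function extensionality, then so does $\sE$.
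\end{cor}
\begin{proof}
If $f:B\fib A$ is an h-proposition, then so are its layers, and therefore so are the layers~\eqref{eq:pi} of $\Pi_gB$.
Now apply Lemma~\ref{lem:key} again.
\end{proof}

\section{Universes in oplax limits}
\label{sec:universes}

Let $p_x:\Util_x\fib U_x$ be a fibration in $\sC_x$ for each $x$.
We define a Reedy fibration $q:\Vtil\fib V$ by recursion.
Given $q$ below $x$, let $V_x\fib M_xV$ be the dependent type
\[ (A:M_xV)\;\vdash\;M_x\Vtil(A)\to U_x, \]
where $M_x\Vtil(A)$ is the fiber of $M_xq$.
Let $L_xq$ be the pullback of $p_x$ along the evaluation map $\varepsilon_x:M_x\Vtil\times_{M_xV}V_x\to U_x$.
Thus an element of $V_x$ is a pair $(A,A')$, and the fiber of $q_x$ over it is $\sum_{a:M_x\Vtil(A)}\el(A'a)$.

A \textbf{Reedy small-fibration} is a map $f$ in $\sE$ such that each $L_xf$ is small for $p_x$.

\begin{prop}\label{prop:names}
Names for a Reedy fibration $f:B\fib A$ in $V$ correspond to families of names for its layers $L_xf$ in $U_x$.
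In particular, the pullbacks of $q$ are exactly the Reedy small-fibrations.
\end{prop}
\begin{proof}
Suppose a name $\chi$ is given below $x$.
Since $M_x$ preserves its pullback square, the codomain of $L_xf$ is $M_x\Vtil\times_{M_xV}A_x$.
Maps $n$ from this object to $U_x$ transpose to extensions $\chi_x:A_x\to V_x$, and $n^*\Util_x\cong\chi_x^*\Vtil_x$.
So extending the name to $x$ is the same as naming $L_xf$.
\end{proof}

\begin{defn}
The diagram is \textbf{admissible for} the fibrations $p_x$ if each $M_x$ takes Reedy small-fibrations to small fibrations.
By Proposition~\ref{prop:names}, this just says that each $M_xq$ is small.
\end{defn}

We state the closure properties over a base $W$, which will be $1$ until \S\ref{sec:nested}.

\begin{lem}\label{lem:closed}
Let $W\in\sE$, and let $\cS_x$ be a closed class in $(\sC_x/W_x)\f$ for each $x$.
Let $\cS$ consist of the maps in $(\sE/W)\f$ whose layers lie in these classes.
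Suppose that for every such map $f$ defined below $x$, the pullback of $M_xf$ along $W_x\to M_xW$ lies in $\cS_x$.
Then $\cS$ is closed.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:layers}, $\cS$ contains the identities and is stable under pullback and composition, and $g\in\cS$ implies $g_x\in\cS_x$.
Closure under dependent products then follows from~\eqref{eq:pi}.

Let $A\to B$ be a map over $C$, where $A\fib C$ and $B\fib C$ are in $\cS$.
Suppose it has been factored below $x$, with $D\fib B$ in $\cS$.
Then $M_xD\times_{M_xB}B_x\fib B_x$ is in $\cS_x$ by hypothesis.
So~\eqref{eq:fact} is a map between members of $\cS_x$ over $C_x$, and we may choose its factorization with the second map in $\cS_x$.
\end{proof}

\begin{thm}\label{thm:universe}
If each $p_x$ is a universe and the diagram is admissible for them, then $q$ is a universe.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:closed} to the small fibrations, with $W=1$.
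Its hypothesis holds because $M_xf$ is a pullback of $M_xq$, by Proposition~\ref{prop:names} applied below $x$.
\end{proof}

\section{Univalence in oplax limits}
\label{sec:univalence}

The following theorem needs no closure properties of the fibrations $p_x$.

\begin{thm}\label{thm:univalence}
If every $\sC_x$ satisfies function extensionality and every $p_x$ is univalent, then $q$ is univalent.
\end{thm}
\begin{proof}
Consider the fibrations
\[ E\fib F\fib V\times V\fib V \]
in $\sE$ that extend the context $(A:V)$ successively by
\[ (B:V),\qquad(f:\Vtil(B)\to\Vtil(A)),\qquad(w:\isequiv(f)). \]
By~\eqref{eq:ua}, we must show that $E\fib V$ is an h-proposition.
By Lemma~\ref{lem:key}, it suffices to show this for its layer at each $x$.

We work in the type theory of $\sC_x$, writing $M=M_x$ and $U=U_x$.
The context of the layer consists of an element $(A,A')$ of $V_x$ and an element of $ME$ over $A$.
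The latter determines $B:MV$ and a function
\[ \varphi:M\Vtil(B)\to M\Vtil(A), \]
obtained by applying $M$ to the generic map $f$.
By Lemma~\ref{lem:layers}\ref{l:comp}, the layer of $E\fib V$ is the sum of the layers of its three factors.
By the definition of $q$ and by~\eqref{eq:pi}, it is therefore the type of triples
\begin{equation}\label{eq:triples}
B':M\Vtil(B)\to U,\qquad
\psi:\prod_{b:M\Vtil(B)}\big(\el(B'b)\to\el(A'(\varphi b))\big),\qquad
k:K(B',\psi),
\end{equation}
where $K$ is the layer of $E\fib F$.
We use two facts about $K$.

First, $K(B',\psi)$ is an h-proposition.
Indeed, $E\fib F$ is one by Corollary~\ref{cor:funext} and~\ref{h:isequiv}, so Lemma~\ref{lem:key} applies.

Second, $K(B',\psi)$ implies $\prod_b\isequiv(\psi_b)$.
To see this, note that our context extended by~\eqref{eq:triples} is $E_x$.
The generic map $f$ is an equivalence over $E$.
By Lemma~\ref{lem:functor}, $Mf$ is an equivalence over $ME$ and $f_x$ is one over $E_x$.
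On fibers these maps are $\varphi$ and, by the construction of $\ev_x$,
\[ (b,b')\mapsto(\varphi b,\psi_bb'). \]
So each $\psi_b$ is an equivalence by~\ref{h:total}.

Now distributivity of products over sums gives
\[ \sum_{B'}\sum_\psi\prod_b\isequiv(\psi_b)\;\cong\;\prod_b\,\sum_{Y:U}\Equiv\big(\el Y,\el(A'(\varphi b))\big). \]
The right side is contractible, by univalence of $p_x$ and function extensionality.
By the second fact, then, any two triples~\eqref{eq:triples} have a path between their components $(B',\psi)$.
By the first fact and~\ref{h:sub}, there is a path between the triples themselves.
\end{proof}

\section{Nested universes}
\label{sec:nested}

An \textbf{embedding} of a universe $p:\Util\fib U$ in a universe $p':\Util'\fib U'$ consists of a name $i:U\to U'$ for $p$, together with a name for $U\fib1$ in $U'$.

\begin{prop}\label{prop:embed}
Let $p_x$ and $p'_x$ be fibrations inducing $q$ and $q'$, and let $i_x:U_x\to U'_x$ be a name for $p_x$.
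Then $q$ has a name $j:V\to V'$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item A name in $V'$ factors through $j$ if and only if the corresponding names of layers factor through the maps $i_x$.\label{e:factor}
\item If the $i_x$ are embeddings of universes and the diagram is admissible for both families, then $j$ is an embedding.\label{e:small}
\end{enumerate}
\end{prop}
\begin{proof}
Let $j$ correspond under Proposition~\ref{prop:names} to the names $i_x\varepsilon_x$, so that $j_x(A,A')=(M_xj(A),\,i_x\circ A')$.
This formula gives the forward direction of~\ref{e:factor}.
Conversely, suppose $H\to V'$ has been lifted to $V$ below $x$.
Then $M_x\Vtil'\times_{M_xV'}H_x\cong M_x\Vtil\times_{M_xV}H_x$, so a factorization through $i_x$ transposes to a lift at $x$.

For~\ref{e:small}, the layer $V_x\fib M_xV$ is the dependent product along $M_xq$ of a pullback of $U_x\fib1$.
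Both are small for $p'_x$, so $V$ is small for $q'$.
\end{proof}

One may ask further that an embedding respect the type formers strictly.
The object $U^{(1)}=\sum_{A:U}(\el A\to U)$ carries the generic composable pair of small fibrations.
A universe is \textbf{cloven} if we have chosen names for four fibrations: the identity of $1$, the composite of the generic pair, its dependent product, and a path fibration of $p$.
An \textbf{embedding of cloven universes} is an embedding that commutes with these names.

\begin{thm}\label{thm:cloven}
Let the $i_x$ be embeddings of cloven universes.
Suppose that each $M_xq'$ has a name $\mu_x$ such that $\mu_x\circ M_xj$ factors through $i_x$.
Then $V$ and $V'$ can be cloven so that $j$ is an embedding of cloven universes.
\end{thm}
\begin{proof}
First consider one embedding $i$ of cloven universes in a category $\sC$, and a map $k:W\to W'$.
Call a fibration $G\fib H$ in $(\sC/W')\f$ \emph{$k$-small} if it has a name $H\to U'$ whose restriction to $k^*H$ factors through $i$.
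These fibrations are stable under pullback, and we claim that they form a closed class.

A composable pair of them is classified by a map to $U'^{(1)}$ whose restriction factors through $U^{(1)}$.
So its composite and its dependent product are $k$-small.
The other two chosen names give identities and path fibrations in the same way.
Finally, a map between $k$-small fibrations over $C$ factors as $A\to A\times_BP_CB\fib B$.
The first map is an acyclic cofibration by~\ref{ax:stable}.
The second is a composite of pullbacks of $P_CB\fib B\times_CB$ and $A\fib C$.
This proves the claim.

Now let $k:W\to W'$ be a map in $\sE$, and let $\cS_x$ be the class of $k_x$-small fibrations.
By Propositions~\ref{prop:names} and~\ref{prop:embed}\ref{e:factor}, the class $\cS$ of Lemma~\ref{lem:closed} consists of the fibrations $f:G\fib H$ having a name $\chi:H\to V'$ whose restriction to $k^*H$ factors through $j$.
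For such an $f$ defined below $x$, the map $\mu_x\circ M_x\chi$ names $M_xf$, and its restriction to $M_x(k^*H)$ factors through $i_x$.
So the hypothesis of that lemma holds, and $\cS$ is closed.

Taking $k$ to be $V^{(1)}\to V'^{(1)}$, the generic pair lies in $\cS$.
Hence so do its composite and dependent product, which gives compatible names for these.
Taking $k=j$ gives compatible names for a path fibration of $q'$ and for its restriction to $V$, which is a path fibration by~\ref{ax:stable}.
For the identity of $1$, choose a name in $V$ and compose it with $j$.
\end{proof}

\begin{rmk}
The names $\mu_x$ exist in two situations.
One is that the diagram and the embeddings are constant and each $x\sslash I$ is finite.
Then $M_xq'$ is a finite composite of $M_xj$-small fibrations, by Lemma~\ref{lem:finite}.
The other is that the diagram is admissible for both families, and every name in $U'_x$ of a $p_x$-small fibration factors through $i_x$.
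Then any name for $M_xq'$ will do.
\end{rmk}

We turn to simplicial sets, where we use the following results of Voevodsky \citep[\S\S2--3]{klssets}.
Kan complexes model type theory with function extensionality.
For each uncountable regular $\kappa$ there is a univalent Kan fibration $\Util_\kappa\fib U_\kappa$ of Kan complexes, whose pullbacks are the Kan fibrations with fibers of size less than $\kappa$.
It is a universe if $\kappa$ is inaccessible.
For $\kappa<\lambda$ we have $U_\kappa\subseteq U_\lambda$, and every name in $U_\lambda$ of a $\kappa$-small fibration lands in $U_\kappa$.
If $\lambda$ is inaccessible, then $U_\kappa$ is $\lambda$-small.

\begin{cor}\label{cor:sset}
For a small inverse category $I$, the Reedy fibrant objects of $\sSet^I$ model type theory with a univalent universe $V_\kappa$ for each inaccessible $\kappa>|I|$.
Any set of these universes can be cloven so that all the inclusions among them are embeddings of cloven universes.
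\end{cor}
\begin{proof}
A limit of fewer than $\kappa$ sets of size less than $\kappa$ again has size less than $\kappa$.
So $M_xq$ and $q_x$ are $\kappa$-small, by induction on $x$, and Theorems~\ref{thm:ttfc}, \ref{thm:universe} and~\ref{thm:univalence} apply.

Choose a regular $\theta$ above the given cardinals.
Over $V_\theta$, form the generic composite, the generic dependent product, and the path object given by the fiberwise cotensor with $\Delta^1$.
Name these, the objects $V_\kappa$, and the identity of $1$ in $V_{\theta'}$, for a sufficiently large $\theta'$.
The restrictions of the three generic fibrations to each $V_\kappa$ are Reedy $\kappa$-small.
So the restricted names factor through $V_\kappa$, by Proposition~\ref{prop:embed}\ref{e:factor}, as do the names of $1$ and of the smaller universes.
The maps $j$ are monic, by induction from their formula, so these factorizations are all compatible.
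\end{proof}

The statements about embeddings in \citet[\S\S11--12]{shulman}, where cloven structure is no longer tracked, assume only admissibility for both families.
That suffices for Proposition~\ref{prop:embed}, but not for the strict conclusion of Theorem~\ref{thm:cloven}.

\begin{eg}
Take Kan complexes, $I=(1\to0)$, and inaccessibles $\kappa<\lambda$.
Let $i_0$ be $U_\kappa\subseteq U_\lambda$, and let $i_1$ be the first inclusion $U_\kappa\to U_\kappa\sqcup U_\lambda$.
The map that $i_1$ induces on $(-)^{(1)}$ is a monic Kan fibration, and so the inclusion of a summand.
Thus names can be chosen summand by summand, making $i_1$ an embedding of cloven universes.
The diagram is admissible for both families.

Let $Z$ be the component of $U_\lambda$ containing a name $z_0\in U_\kappa$ for the point.
Let $Y$ be the nerve of the indiscrete groupoid on two objects.
Over the constant diagram $Z$, consider the type with layers $(\el z,1)$, and over that the type with layers $(1,Y)$.
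Name the constant layers $1$ and $Y$ through $i_0$ and $i_1$.
The dependent product has layers $(1,Y^{\el z})$, so a cloven structure on $V'$ gives a name $Z\to U_\kappa\sqcup U_\lambda$ for the family $Y^{\el z}$.

If $j$ commuted with the names for products, this map would send $z_0$ into $U_\kappa$, and hence all of $Z$.
But by univalence $Z$ contains a name $z$ for the nerve of the indiscrete groupoid on $\kappa$ objects, and then $Y^{\el z}$ has $2^\kappa$ vertices.
\end{eg}

\end{document}
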